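\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\F}{\mathrm F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\norm}[1]{\lVert#1\rVert}
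\newcommand{\wh}[1]{\langle#1\rangle}

\begin{document}

\title[RBF maximum likelihood: arbitrary designs and exact constants]{Maximum Likelihood Estimation for Gaussian Processes with an RBF Kernel and a Nugget: Arbitrary Designs and Exact Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial basis function (RBF) kernel with a nugget is one of the most common Gaussian process models, and its three parameters are usually fitted by maximum likelihood. Qaqish, Banerjee and Li recently found the fixed-domain rates of this estimator, for designs that fill a cube at polynomial speed and a likelihood maximized over a compact box. We remove both restrictions and identify the limit law. For an arbitrary bounded design, we give a geometric condition under which the maximizer over all of $(0,\infty)^3$ is consistent, asymptotically normal and efficient. When the condition fails, no estimator of the spatial variance or of the lengthscale is consistent. For regular grids, and for independent sampling from any law with an absolutely continuous part, the normalized Fisher information converges to an explicit matrix that depends only on the dimension. No bounded design carries asymptotically more information, and the exact minimax constants follow.
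\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaussian processes (GPs) are a standard tool in spatial statistics, computer experiments and machine learning. A common default model combines the radial basis function (RBF) kernel
\begin{equation}\label{eq:rbf}
K(x,x')=s\exp\Bigl(-\frac{|x-x'|^2}{2l^2}\Bigr),\qquad x,x'\in\R^p,
\end{equation}
with independent measurement errors of variance $t$. The spatial variance $s$, the lengthscale $l$ and the nugget $t$ are then fitted by the maximum likelihood estimator (MLE).

\citet{QBL} gave the first fixed-domain theory for this joint MLE. With $b_n=\log n/\log\log n$, they proved that its coordinates converge at the minimax rates $b_n^{-p/2}$, $b_n^{-(p+2)/2}$ and $n^{-1/2}$, and that it is asymptotically normal after normalization by the Fisher information. Their theorem leaves three questions open. It requires the locations to fill a cube at polynomial speed, which excludes transects, spheres and many clustered designs: \emph{which designs allow estimation at all?} It restricts the likelihood to a compact box known to contain the truth: \emph{does the unrestricted MLE behave in the same way?} Finally, it determines the information only up to constants: \emph{what is the limit law?}

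In this paper, we answer all three questions. The parameters $s$ and $l$ can be estimated consistently if and only if
\begin{equation}\label{eq:disp}
Q_{n,k}:=\inf_{S\subset\R^p,\ 1\le|S|\le k}\ \sum_{i=1}^n\dist(x_{n,i},S)^{2k}\longrightarrow\infty\qquad\text{for every }k\ge1 .
\end{equation}
Whenever this holds, the MLE over $(0,\infty)^3$ is asymptotically normal and efficient. For the usual grid and random designs,
\[
\begin{pmatrix}b_n^{p/2}\log(\widehat s_n/s_0)\\ b_n^{p/2+1}\log(\widehat l_n/l_0)\end{pmatrix}
\Longrightarrow N_2\left(0,\ (p+1)!\begin{pmatrix}2&1\\1&\frac{p+1}{2p}\end{pmatrix}\right).
\]
This limit does not depend on the true parameter, the domain or the sampling density, and no bounded design improves on it.

The method also differs. \citet{QBL} recover Taylor coefficients of the field from the data, which needs coverage of an open set. We instead use exact commutator identities for the whitened covariance matrix, valid for every design.

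Section~\ref{sec:back} describes the model and earlier work. Section~\ref{sec:theory} states the results and outlines the argument, and Section~\ref{sec:disc} discusses limitations. The proofs are in the appendices.

\section{Background and related work}\label{sec:back}

\subsection{Background}
Let $F$ be a centered GP with kernel \eqref{eq:rbf}. We observe $Y_i=F(x_i)+\varepsilon_i$ at deterministic locations $x_i=x_{n,i}$, $1\le i\le n$. The errors are independent $N(0,t)$ variables, independent of $F$. Locations may repeat, and designs for different $n$ need not be nested. With $\theta=(s,l,t)$,
\[
Y\sim N_n(0,\Sigma_\theta),\qquad \Sigma_\theta=K_\theta+tI,\qquad K_\theta=sR_l,\qquad [R_l]_{ik}=e^{-|x_i-x_k|^2/(2l^2)} .
\]
The \emph{effective dimension} $\nu(\theta)=\tr(K_\theta\Sigma_\theta^{-1})$ is a smoothed count of the directions in which the signal exceeds the noise.

\subsection{Related work on RBF parameter inference}
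\citet{QL} proved that the RBF parameters are identifiable, and \citet{LohLam} treated sieve MLEs on a lattice. \citet{QBL} also describe recent work of Loh, who constructs consistent estimators other than the MLE from noiseless space-filling data. \citet{XuStein} and \citet{PK} study likelihood estimation when the response is a deterministic function, so that there is no true parameter.

The closest result is Theorem~3.1 of \citet{QBL}, summarized above. The authors point out that it does not assert convergence of the normalized information. The general efficiency theory of \citet{Cas} concerns spectral densities with power-law tails and excludes the RBF kernel. The scale $b_n$ reflects the factorial decay of the kernel's eigenvalues, which in one dimension goes back to \citet{Widom}. The order of the largest effective dimension over designs is studied by \citet{JAT}.

\section{Theory}\label{sec:theory}

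\subsection{Problem setup, assumptions, and notations}
We make one standing assumption.

\begin{assumption}[Bounded design]\label{ass}
There is $r<\infty$ with $|x_{n,i}|\le r$ for all $n$ and $i$. The true parameter $\theta_0=(s_0,l_0,t_0)$ lies in a fixed compact set $\Theta_0\subset(0,\infty)^3$ and may depend on $n$.
\end{assumption}

The set $\Theta_0$ need not be known. Letting $\theta_0$ depend on $n$ makes the limit statements uniform over $\Theta_0$.

\begin{definition}
The design is \emph{dispersed} if \eqref{eq:disp} holds.
\end{definition}

Let $\ell_n$ be the log likelihood, and let $\widehat\theta_n$ be any measurable maximizer of $\ell_n$ over $(0,\infty)^3$, defined arbitrarily if there is none. For a compact box $\Theta\subset(0,\infty)^3$, let $\widehat\theta_n^{\,\Theta}$ be a maximizer over $\Theta$. The natural coordinates for our analysis are
\[
\eta=(\log s,\ l^{-2},\ \log t).
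\]
Write $\I_n$ and $\I_n^{\log}$ for the Fisher information matrices of $\eta$ and of $\log\theta$ at the truth, and put
\[
\nu_n=\nu(\theta_0),\qquad \Delta_n=\I_n^{-1/2}\nabla_\eta\ell_n(\eta_0),\qquad
D_n=\diag(b_n^{p/2},b_n^{p/2+1},\sqrt n),\qquad J_n=D_n^{-1}\I_n^{\log}D_n^{-1}.
\]
For a cube $Q$, let $h_n(Q)=\sup_{x\in Q}\min_i|x-x_i|$. Positive constants $c,C$ may change from line to line. They depend only on $p$, $r$, $\Theta_0$, any box $\Theta$ in use, and any subscripts shown. Eigenvalues $\lambda_k(\cdot)$ are in decreasing order, and $\preceq$ is the Loewner order.

\subsection{MLE asymptotics}
Our first theorem covers every bounded design.

\begin{theorem}[MLE asymptotics]\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Necessity.} The design is dispersed if and only if $\nu_n\to\infty$. If it is not dispersed, then no estimator of $s$, and no estimator of $l$, is consistent throughout a neighborhood of any fixed parameter. This remains true when the other two parameters are known.
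\end{enumerate}
If the design is dispersed, the following assertions hold.
\begin{enumerate}[label=(\roman*),resume]
\item \textbf{Local asymptotic normality.} The matrix $\I_n$ is eventually invertible, $\I_n^{-1}\to0$, and $\Delta_n\Rightarrow N_3(0,I)$. For every $H<\infty$,
\[
\sup_{|h|\le H}\bigl|\ell_n(\eta_0+\I_n^{-1/2}h)-\ell_n(\eta_0)-h^\top\Delta_n+\tfrac12|h|^2\bigr|=o_\PP(1).
\]
\item \textbf{Consistency and asymptotic normality.} With probability tending to one, $\ell_n$ attains its supremum over $(0,\infty)^3$. The MLE is consistent, and
\[
\I_n^{1/2}(\widehat\eta_n-\eta_0)=\Delta_n+o_\PP(1)\Longrightarrow N_3(0,I),\qquad \sqrt n\log(\widehat t_n/t_0)\Longrightarrow N(0,2).
\]
\item \textbf{Tails and moments.} Let $\Theta$ be a compact box whose interior contains $\Theta_0$. Then $\PP(\widehat\theta_n^{\,\Theta}\text{ maximizes }\ell_n\text{ over }(0,\infty)^3)\to1$. For all large $n$ and all $H\ge0$,
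\[
\PP\bigl\{|\I_n^{1/2}(\widehat\eta_n^{\,\Theta}-\eta_0)|\ge H\bigr\}\le C\exp(-cH^{c}).
\]
Hence all moments of $\I_n^{1/2}(\widehat\eta_n^{\,\Theta}-\eta_0)$ converge to those of $N_3(0,I)$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) say that the MLE is efficient in the sense of H\'ajek and Le Cam \citep[Chapter~8]{vdV}. Thus the MLE is efficient as soon as any consistent estimator exists.

The second theorem identifies the limit. Define
\begin{equation}\label{eq:Jstar}
J_*=\frac1{p!}\begin{pmatrix}\frac12&-\frac p{p+1}\\[2pt]-\frac p{p+1}&\frac{2p}{p+1}\end{pmatrix}\oplus\frac12,
\qquad\text{so that}\qquad
J_*^{-1}=(p+1)!\begin{pmatrix}2&1\\1&\frac{p+1}{2p}\end{pmatrix}\oplus2 .
\end{equation}
A set is \emph{pluripolar} if some plurisubharmonic function $u\not\equiv-\infty$ on $\mathbb C^p$ equals $-\infty$ on it. Such sets are null for Lebesgue measure on $\R^p$, and for every product of measures on $\R$ that vanish on sets of logarithmic capacity zero \citep[see][]{Klimek}.

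\begin{theorem}[Exact limit law]\label{thm:exact}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Universal bound.} For every design, $\nu_n\le(1+o(1))b_n^p/p!$ and $J_n\preceq J_*+o(1)I$.
\item \textbf{Attainment.} We have $J_n\to J_*$ if and only if $\nu_n\sim b_n^p/p!$. In that case
\[
D_n(\log\widehat\theta_n-\log\theta_0)\Longrightarrow N_3(0,J_*^{-1}).
\]
\item \textbf{Standard designs.} The condition in (ii) holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $h_n(Q)\le n^{-1/p+o(1)}$ for some fixed cube $Q$.
\item The locations are a realization, outside a null set, of an i.i.d.\ sequence whose law $\mu$ is not concentrated on a pluripolar set.
\end{enumerate}
\item \textbf{Dimension one.} If $p=1$, then for every dispersed design
\[
\diag(\nu_n^{1/2},\nu_n^{3/2},n^{1/2})(\log\widehat\theta_n-\log\theta_0)\Longrightarrow N_3(0,J_*^{-1}).
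\]
\end{enumerate}
\end{theorem}

Case (b) includes every law with a nonzero absolutely continuous part. It also includes products of Cantor measures of arbitrarily small positive Hausdorff dimension.

\begin{remark}
Polynomial coverage alone does not make $J_n$ converge. Put about $\sqrt n$ locations on a grid and all the others at one point. That point adds at most one to the effective dimension, so (i) gives $\nu_n\le(2^{-p}+o(1))b_n^p/p!$. Since $\I^{\log}_{n,11}\le\nu_n/2$, alternating this design with a full grid gives a sequence $J_n$ with no limit.
\end{remark}

\subsection{Minimax optimality}
The minimax rates of \citet{QBL} can now be given with their constants.

\begin{theorem}[Exact minimax risk]\label{thm:minimax}
Let $\Theta_0$ be a compact box with nonempty interior, and put $\mathcal R_{n,j}=\inf_{\widetilde\lambda}\sup_{\theta\in\Theta_0}\E_\theta(\widetilde\lambda-\log\theta_j)^2$, the infimum being over all estimators. For every bounded design,
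\[
\liminf_n b_n^p\mathcal R_{n,1}\ge2(p+1)!,\qquad
\liminf_n b_n^{p+2}\mathcal R_{n,2}\ge\frac{(p+1)\,(p+1)!}{2p},\qquad
\liminf_n n\mathcal R_{n,3}\ge2 .
\]
For the designs in Theorem~\ref{thm:exact}(iii), the three limits exist and equal these bounds. They are attained by $\widehat\theta_n^{\,\Theta}$ for any compact box $\Theta$ whose interior contains $\Theta_0$.
\end{theorem}

\subsection{Some useful corollaries}
The usual confidence statements need no knowledge of the geometry of the design.

\begin{corollary}[Confidence intervals]\label{cor:ci}
Let the design be dispersed, and let $\widehat\I_n$ be the Fisher information of $\theta$ evaluated at $\widehat\theta_n$. Then $(\widehat\theta_{n,j}-\theta_{0,j})/[\widehat\I_n^{-1}]_{jj}^{1/2}\Rightarrow N(0,1)$ for each $j$, and likewise on the log scale. Moreover, $2\{\ell_n(\widehat\theta_n)-\ell_n(\theta_0)\}\Rightarrow\chi^2_3$.
\end{corollary}

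\begin{corollary}[Examples]\label{cor:ex}
\begin{enumerate}[label=(\alph*)]
\item If $h_n(Q)\to0$ for some cube $Q$, however slowly, the design is dispersed.
\item An i.i.d.\ design from a compactly supported law is almost surely dispersed if the support is infinite, and is not dispersed otherwise.
\item On the line, $x_i=1/\log(i+1)$ is dispersed, whereas $x_i=i^{-a}$ is not dispersed for any $a>0$.
\end{enumerate}
\end{corollary}

Part (b) covers sampling on curves, spheres and fractals. Part (c) shows that, with a nugget, infinitely many distinct locations need not suffice.

\subsection{Proof outline and key ideas}
\textbf{A commutator identity.} In the spectral representation, the observation at $x$ corresponds to the function $e^{\ii\omega\cdot x/l}$ in Gaussian $L^2$ space. It is an eigenfunction of the annihilation operators $\partial/\partial\omega_j$. This is the Bargmann--Fock picture of the RBF kernel \citep{Bargmann,SHS}, and its Hermite coefficients are the power series features used by \citet{QBL}. We represent the noise by a second summand, on which the annihilation operator acts as a diagonal matrix. The observations then span an invariant subspace. A trace computation of the kind used for hyponormal operators by \citet{BergerShaw} shows that the defect of this subspace is exactly $\nu(\theta)$.

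\textbf{Separating variance from lengthscale.} Combined with Lyapunov's stability argument, the identity produces many directions at the highest frequency visible through the noise. Lowering the signal-to-noise ratio produces many visible directions at low frequency. No change of $(s,l)$ can preserve the variance on both families.

\textbf{The global maximizer.} Decreasing $l$ amounts to averaging the covariance matrix over unitary conjugations. As a result, the log determinant is a monotone coordinate in which the model is H\"older continuous. This gives polynomial covering numbers on the whole parameter space, and a shell argument in the tradition of \citet{IH} and \citet{WongShen} localizes the MLE.

\textbf{The constants.} The visible directions lie, up to a negligible error, among the polynomials of degree at most $(1+o(1))b_n$. Standard designs see almost all of these polynomials, and $J_*$ is then a Riemann sum.

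\section{Discussion and future work}\label{sec:disc}

We have characterized the bounded designs for which the noisy RBF model can be estimated, shown that the unrestricted MLE is efficient for all of them, and computed the optimal limit law. Three limitations should be noted.

First, for an arbitrary dispersed design, joint normality is proved in the coordinates $\eta$. In the coordinates $\theta$ we obtain coordinatewise normality and the likelihood ratio limit. The joint statement transfers by the delta method when the correlation matrix of the score stays uniformly nonsingular. This is so under the assumptions of \citet{QBL} and in Theorem~\ref{thm:exact}(ii) and (iv), but we do not claim it in general.

Second, our tail bound for general designs is stretched exponential. It is weaker than the bound that \citet{QBL} prove under polynomial coverage.

Third, $b_n$ grows very slowly. In finite samples, standard errors should come from the exact information, as in Corollary~\ref{cor:ci}, and not from $J_*$. Anisotropic kernels and explicit constants for designs on submanifolds are natural next problems.

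\appendix
\section*{Appendices: Overview}
Appendix~\ref{app:lem} sets up the notation and states the lemmas. Appendix~\ref{app:main} derives the main results from them, and Appendix~\ref{app:proofs} proves the lemmas. Assumption~\ref{ass} is in force throughout.

\section{Lemmas}\label{app:lem}

\subsection{Gaussian affinity and elementary bounds}
For positive definite Hermitian matrices, put $d(\Sigma,\Sigma')=\norm{\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})}_\F$, and write $d(\theta,\theta')=d(\Sigma_\theta,\Sigma_{\theta'})$. This is a congruence-invariant metric, and
\begin{equation}\label{eq:eig}
\sum_k\{\log\lambda_k(\Sigma)-\log\lambda_k(\Sigma')\}^2\le d(\Sigma,\Sigma')^2
\end{equation}
by \citet[Section~6.1]{Bhatia} and the Hoffman--Wielandt inequality. By interlacing, $d$ does not increase on passing to principal submatrices. Always $e^{-d}\Sigma\preceq\Sigma'\preceq e^d\Sigma$, and $d\le\log\det\Sigma'-\log\det\Sigma$ when $\Sigma\preceq\Sigma'$. On matrices with spectrum in $[1/3,3]$, $d$ is comparable to $\norm{\Sigma-\Sigma'}_\F$ and to $\norm{\Sigma^{-1}-\Sigma'^{-1}}_\F$.

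The affinity $\int\sqrt{dP\,dP'}$ of $N(0,\Sigma)$ and $N(0,\Sigma')$ is $\prod_k\cosh(y_k/2)^{-1/2}$, where the $e^{y_k}$ are the eigenvalues of $\Sigma^{-1}\Sigma'$. Hence
\begin{equation}\label{eq:aff}
\Aff\ge e^{-d^2/16},\qquad\text{and}\qquad \Aff\le e^{-cd}\ \text{ if }d\ge1 .
\end{equation}

Let $\xi\sim N_n(0,I)$, and put $\chi(S)=\xi^\top S\xi-\tr S$ for real symmetric $S$. The Orlicz norm for $\psi_1(x)=e^x-1$ satisfies $\norm{\chi(S)}_{\psi_1}\le C\norm S_\F$. Let $\mathcal S$ be a set of such matrices that contains $0$ and has Frobenius diameter at most $\varrho\le1$. Suppose its covering numbers are at most $(M/\epsilon)^a$ for $0<\epsilon\le1$, where $M\ge2$. Chaining \citep[Corollary~2.2.5]{vdVW} gives
\begin{equation}\label{eq:chain}
\bigl\lVert\sup\nolimits_{S\in\mathcal S}|\chi(S)|\bigr\rVert_{\psi_1}\le C_a\,\varrho\log(M/\varrho).
\end{equation}

\subsection{Spectral representation}
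Fix any $\theta\in(0,\infty)^3$ and suppress it from the notation. Let $\mathcal H$ be the complex $L^2$ space of the standard Gaussian law on $\R^p$, with variable $\omega$ and orthonormal Hermite basis $(\phi_\alpha)_{\alpha\in\mathbb N_0^p}$. Put $a_j=\partial/\partial\omega_j$, so that $a_j^*=\omega_j-a_j$ and $a_ja_j^*-a_j^*a_j=I$. The number operator $\NN=\sum_ja_j^*a_j$ satisfies $\NN\phi_\alpha=|\alpha|\phi_\alpha$, and
\begin{equation}\label{eq:omega}
|\omega|^2-p=2\NN+\sum_j(a_j^2+a_j^{*2}).
\end{equation}
These operators are applied only to finite sums of polynomials times exponentials, where all adjoint relations hold by integration by parts.

Define $T:\mathbb C^n\to\mathcal H$ by $Te_i=\sqrt s\,e^{\ii\omega\cdot x_i/l}$. Then $T^*T=K$, and for any $\theta'$,
\begin{equation}\label{eq:spec}
K_{\theta'}=T^*\Bigl[\frac{s'}s\Bigl(\frac{l'}l\Bigr)^p\exp\Bigl\{\Bigl(1-\frac{l'^2}{l^2}\Bigr)\frac{|\omega|^2}2\Bigr\}\Bigr]T .
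\end{equation}
Let $\Sigma=U^\top U$ with $U$ upper triangular, and write $\wh M=U^{-\top}MU^{-1}$ for whitening. With $X_j=\diag(x_{1j},\dots,x_{nj})$, set
\begin{gather*}
V=TU^{-1},\qquad A=V^*V=\wh K,\qquad \Omega_j=V^*\omega_jV,\qquad W_j=V^*\omega_j^2V,\qquad W=\sum_jW_j,\\
\Lambda_j=\ii X_j/l,\qquad B_j=U\Lambda_jU^{-1},\qquad w=\max_j\norm{\Omega_j}_\op,\qquad m=1+\sum_j\norm{UX_jU^{-1}}_\op^2 .
\end{gather*}
Then $0\preceq A\preceq I$, $\tr A=\nu$ and $a_jV=VB_j$. The matrix $B_j$ is upper triangular with diagonal $\Lambda_j$. The numbers $\pi_\alpha=\norm{V^*\phi_\alpha}^2$ lie in $[0,1]$ and sum to $\nu$. By \eqref{eq:spec}, $\wh{\partial_{\log l}K}=pA-W$.

Let $\rho=s/t$ and $\Psi(\theta)=\Psi(\rho,l)=\log\det(I+\rho R_l)$. This function is convex in $\log\rho$, and
\[
\partial_{\log\rho}\Psi=\nu,\qquad \EE:=-\partial_{\log l}\Psi=\tr W-p\nu .
\]
Let $N$ be the number of cubes of the grid $l\mathbb Z^p$ that contain a location.

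Finally, let $\LL M=-\frac12\sum_j(X_j^2M-2X_jMX_j+MX_j^2)$, which multiplies $M_{ik}$ by $-|x_i-x_k|^2/2$. Since $\wh{MX_j}=\wh MUX_jU^{-1}$, and similarly on the left,
\begin{equation}\label{eq:heat}
K_{\eta+u}=e^{u_1+u_2\LL}K_\eta,\qquad \norm{\wh{\LL M}}\le2m\norm{\wh M}
\end{equation}
in both the operator and the Frobenius norm.

\subsection{Auxiliary lemmas}
For a polynomial $q$, let $\norm q$ be the Euclidean norm of its coefficients.

\begin{lemma}[Effective dimension]\label{lem:dim}
\begin{enumerate}[label=(\alph*)]
\item If $|x_i|\le\varrho l$ for all $i$, then for every integer $L\ge1$,
\[
\sum_{|\alpha|>L}|\alpha|\,\norm{T^*\phi_\alpha}^2\le sn\,e^{-L\log L+C_\varrho L}.
\]
The same bound holds for $\lambda_k(K)$ when $k>(L+1)^p$ and the locations lie in any ball of radius $\varrho l$. In particular, $\nu_n=O(\log^pn)$.
\item If $\mathcal P$ is a space of real polynomials of degree at most $k$, then
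\[
\lambda_{\dim\mathcal P}(K_{\theta_0})\ge\frac{c^{k+1}}{k!}\min_{q\in\mathcal P,\ \norm q=1}\sum_iq(x_i)^2 .
\]
\item The design is dispersed if and only if $\nu_n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Commutator identities]\label{lem:comm}
The following hold for every $\theta\in(0,\infty)^3$ and every integer $L\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\Omega_j=B_j+B_j^*$, \ $B_jB_j^*-B_j^*B_j\preceq A$, \ $W_j\succeq\Omega_j^2$, \ and $\tr W_j=\norm{\Omega_j}_\F^2+\nu$. In particular, $\EE=\sum_j\norm{\Omega_j}_\F^2\ge0$.
\item $\bigl|\EE-2\sum_\alpha|\alpha|\pi_\alpha\bigr|\le2(r/l)^2\nu$, and \ $2L(\nu-L^p)-2(r/l)^2\nu\le\EE\le p\nu^2$.
\item $\nu-\tr A^2\le4p\nu/L+NL^p$.
\end{enumerate}
\end{lemma}

Put $l_-=\frac12\min_{\Theta_0}l$ and $l_+=2\max_{\Theta_0}l$. Call $\theta$ \emph{regular} if $l\in[l_-,l_+]$ and $\nu(\theta)$ exceeds a sufficiently large constant. A matrix is \emph{at least $\varrho$ on a subspace} if its quadratic form is at least $\varrho$ at all unit vectors of that subspace.

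\begin{lemma}[Test subspaces]\label{lem:test}
For regular $\theta$, we have $w\ge c\nu^{1/(2p)}$ and $m\le Cw^2\log^2\nu$. Let $\theta_1,\theta_2$ be regular, and let $k$ be an integer with $C\le k\le c\min_i\nu(\theta_i)^{1/(2p)}$. Then for all $\kappa\in\R$ and $\beta\ge0$, one of the matrices
\[
\kappa A(\theta_2)+\beta W(\theta_2),\qquad -\kappa A(\theta_1)-4\beta W(\theta_1)
\]
is at least $\{|\kappa|+\beta w(\theta_2)^2\}/36$ on a subspace of dimension $k$.
\end{lemma}

In Lemmas~\ref{lem:local}--\ref{lem:tail}, we assume that $\nu_n\to\infty$ and that $n$ is large. Put
\[
\delta=\frac1{8p},\qquad \epsilon_n=\nu_n^{-\delta}\log^2\nu_n,\qquad \norm u_*=|u_1|+m(\theta_0)|u_2|+|u_3| .
\]
Let $G(u)=\wh{\Sigma_{\eta_0+u}}-I$, whitened at $\theta_0$. Its derivative satisfies $\norm{G'(0)v}_\F^2=2|\I_n^{1/2}v|^2$.

\begin{lemma}[Local geometry]\label{lem:local}
We have $n[\I_n^{-1}]_{33}\to2$, and for all $v\in\R^3$,
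\[
\norm v_*\le\epsilon_n|\I_n^{1/2}v|,\qquad |\I_n^{1/2}v|\le C\nu_n^2(|v_1|+|v_2|)+\sqrt n|v_3| .
\]
If $\norm u_*,\norm{u'}_*\le c$, then
\[
\norm{G(u)}_\op+\norm{G'(0)u}_\op\le C\norm u_*,\qquad \norm{G'(u)v-G'(0)v}_\F\le C\norm u_*|\I_n^{1/2}v|,
\]
and $d(\eta_0+u,\eta_0+u')$ is comparable to $|\I_n^{1/2}(u-u')|$.
\end{lemma}

Let $\bar Y$ be the sample mean. The following sets increase to $(0,\infty)^3$ as $H\to\infty$:
\[
\B_H=\{\theta:\ d(\theta,\theta_0)\le H,\ \operatorname{Var}_\theta\bar Y\ge1/H\},\qquad H\ge1 .
\]

\begin{lemma}[Coarse bounds]\label{lem:coarse}
If $1\le H\le n^{1/(10p)}$ and $\theta\in\B_H$, then
\begin{gather*}
\sqrt n\,|\log(t/t_0)|+|\log\rho|\le CH,\qquad \nu(\theta)^{1/2}\ge(\nu_n/2)^{1/2}-CH,\\
\nu(\theta)+|\Psi(\theta)-\Psi(\theta_0)|\le CH^2(\nu_n+H^2).
\end{gather*}
\end{lemma}

\begin{lemma}[Localization]\label{lem:loc}
If $1\le H\le\nu_n^\delta$ and $\theta\in\B_H$, then $\norm{\eta-\eta_0}_*\le C\epsilon_n$ and $|\I_n^{1/2}(\eta-\eta_0)|\le CH$.
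\end{lemma}

\begin{lemma}[Covering numbers]\label{lem:cover}
For all $H\ge1$ and $0<\epsilon\le1$, the set $\B_H$ is covered by $(CH/\epsilon)^C$ sets of $d$-diameter at most $\epsilon$.
\end{lemma}

\begin{lemma}[Global likelihood bound]\label{lem:tail}
Let $Z(\theta)=\exp\{\ell_n(\theta)-\ell_n(\theta_0)\}$. For all $H\ge1$ and every compact box $\Theta$,
\[
\PP\Bigl\{\sup_{\theta\notin\B_H}Z(\theta)\ge1\Bigr\}\le CH^{-1/4},\qquad
\PP\Bigl\{\sup_{\theta\in\Theta\setminus\B_H}Z(\theta)\ge1\Bigr\}\le Ce^{-cH}.
\]
\end{lemma}

The last two lemmas give the constants.

\begin{lemma}[Limit of the information]\label{lem:limit}
Let $M=M_n\to\infty$ be integers with $M=O(\log n)$. Suppose that, at $\theta_0$,
\begin{equation}\label{eq:excess}
\sum_\alpha(|\alpha|-M)_+\,\pi_\alpha=O(M).
\end{equation}
Let $J$ be defined as $J_n$, with $M$ in place of $b_n$. Then $\nu_n\le(1+o(1))M^p/p!$ and $J\preceq J_*+o(1)I$. Moreover, $J\to J_*$ if and only if $\nu_n\sim M^p/p!$.
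\end{lemma}

\begin{lemma}[Polynomials on standard designs]\label{lem:poly}
For the designs in Theorem~\ref{thm:exact}(iii),
\[
\min\Bigl\{\sum\nolimits_iq(x_i)^2:\ \deg q\le b_n,\ \norm q=1\Bigr\}\ge n^{1-o(1)} .
\]
\end{lemma}

\section{Proofs of the main results}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}
\textbf{Part (i).} The equivalence is Lemma~\ref{lem:dim}(c). Suppose the design is not dispersed, and fix $\theta_0$. Along a subsequence, $\nu_n$ is bounded. The strictly upper triangular part of $B_j$ is that of $\Omega_j$, so Lemma~\ref{lem:comm} gives $\norm{B_j}_\op\le r/l_0+\sqrt p\,\nu_n$. Thus $m$ and $\norm A_\F$ are bounded along the subsequence. By \eqref{eq:heat}, $d(\eta_0+u,\eta_0)=O(|u|)$ for small $u=(u_1,u_2,0)$, uniformly along it. By \eqref{eq:aff}, the affinity between the laws at $\eta_0$ and at such a fixed alternative does not tend to zero. Take $u$ along either coordinate axis. A consistent estimator of that coordinate would give tests with both error probabilities tending to zero, and this would force the affinity to zero.

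\textbf{Part (ii).} Lemma~\ref{lem:local} gives $\I_n^{-1}\to0$. Let $u=\I_n^{-1/2}h$ with $|h|\le H$, so that $\norm u_*\le H\epsilon_n$. Put $\xi=U^{-\top}Y$, whitened at $\theta_0$. Then $h^\top\Delta_n=\frac12\chi(G'(0)u)$, where $\norm{G'(0)u}_\F^2=2|h|^2$ and $\norm{G'(0)u}_\op=O(\epsilon_n)$. Diagonalization, Lyapunov's central limit theorem and the Cram\'er--Wold device give $\Delta_n\Rightarrow N_3(0,I)$.

With $S(h)=I-(I+G(u))^{-1}$,
\begin{equation}\label{eq:llr}
\ell_n(\eta_0+u)-\ell_n(\eta_0)=\tfrac12\chi(S)+\tfrac12\{\tr S+\log\det(I-S)\}.
\end{equation}
The derivative of $S$ with respect to $u$ in direction $v$ is $(I+G)^{-1}G'(u)v\,(I+G)^{-1}$. By Lemma~\ref{lem:local}, the map $h\mapsto S(h)-G'(0)u$ therefore has Frobenius Lipschitz constant $O(\epsilon_n)$ on $|h|\le H$, and it vanishes at $0$. By \eqref{eq:chain}, $\frac12\chi(S)=h^\top\Delta_n+O_\PP(\epsilon_n)$ uniformly in $h$. Since $\norm S_\op=O(\epsilon_n)$, the second term in \eqref{eq:llr} is $-\frac14\norm S_\F^2+O(\epsilon_n)=-\frac12|h|^2+O(\epsilon_n)$.

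\textbf{Part (iii).} Fix $H$. By Lemmas~\ref{lem:loc} and~\ref{lem:tail}, with probability at least $1-CH^{-1/4}$ we have $Z<1$ outside the compact set $\{|\I_n^{1/2}(\eta-\eta_0)|\le CH\}$. On this event the supremum is attained, and every maximizer lies in that set. Hence $\widehat h=\I_n^{1/2}(\widehat\eta_n-\eta_0)$ is tight. Comparing the likelihood at $\widehat h$ and at $\Delta_n$ by part (ii) gives $|\widehat h-\Delta_n|^2=o_\PP(1)$. Consistency follows from $\I_n^{-1}\to0$, and the nugget limit from $n[\I_n^{-1}]_{33}\to2$.

\textbf{Part (iv).} The first claim follows from consistency, and so part (iii) also holds for $\widehat\theta_n^{\,\Theta}$. On $\Theta\cap\B_H$ we have $|\I_n^{1/2}(\eta-\eta_0)|\le CH^C$. For $H\le\nu_n^\delta$ this is Lemma~\ref{lem:loc}. For $\nu_n^\delta<H\le n^{1/(10p)}$ it follows from the upper bound in Lemma~\ref{lem:local} and from Lemma~\ref{lem:coarse}. For larger $H$ it follows from that upper bound alone. The second inequality of Lemma~\ref{lem:tail} now gives the tail bound, and uniform integrability gives the moments. \qed

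\subsection{Proof of Theorem~\ref{thm:exact}}
\textbf{Parts (i) and (ii).} Let $M=\lceil b_n\{1+(\log\log n)^{-1/2}\}\rceil$. Then $M\sim b_n$, and for each fixed $C$ and large $n$,
\[
M\log M-CM\ge\{1+\tfrac12(\log\log n)^{-1/2}\}\log n .
\]
Since $\pi_\alpha\le\norm{T^*\phi_\alpha}^2/t_0$, Lemma~\ref{lem:dim}(a) shows that the sum in \eqref{eq:excess} tends to zero. Lemma~\ref{lem:limit} gives (i) and the equivalence in (ii).

If $J_n\to J_*$, then $\nu_n\to\infty$ and Theorem~\ref{thm:main} applies. Let $\Gamma=\diag(1,-l_0^2/2,1)$, so that $\I_n=\Gamma\I_n^{\log}\Gamma$. Each coordinate of $\log\widehat\theta_n-\log\theta_0$ is $1+o_\PP(1)$ times the same coordinate of $\Gamma(\widehat\eta_n-\eta_0)$. Moreover, $D_n\Gamma(\widehat\eta_n-\eta_0)=O_n\widehat h$ for a deterministic matrix $O_n$ with $O_nO_n^\top=J_n^{-1}\to J_*^{-1}$. This gives the limit law.

\textbf{Part (iii).} Fix $\epsilon\in(0,1)$ and let $k=\lfloor(1-\epsilon)b_n\rfloor$, so that $k!\le n^{1-\epsilon}$ for large $n$. By Lemmas~\ref{lem:dim}(b) and~\ref{lem:poly}, at least $\binom{k+p}p$ eigenvalues of $K_{\theta_0}$ exceed $n^{\epsilon-o(1)}$. Hence $\liminf p!\,\nu_n/b_n^p\ge(1-\epsilon)^p$. Let $\epsilon\to0$ and use part (i).

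\textbf{Part (iv).} Take $M=\lceil\nu_n\rceil$. Lemma~\ref{lem:comm}(b) gives $\sum_kk\pi_k\le\nu_n^2/2+O(\nu_n)$. Since $0\le\pi_k\le1$,
\[
\sum_k(k-M)_+\pi_k=\sum_kk\pi_k-M\nu_n+\sum_k(M-k)_+\pi_k\le\frac{\nu_n^2}2+O(\nu_n)-M\nu_n+\frac{M(M+1)}2=O(M).
\]
Lemma~\ref{lem:limit} gives $J\to J_*$, and the limit law follows as in part (ii). \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}
Fix a smooth prior density $\varpi$ for $\log\theta$, supported in the interior of the box, with finite information matrix $\I(\varpi)$. By the multivariate van Trees inequality \citep{GillLevit},
\[
\mathcal R_{n,j}\ge\Bigl[\Bigl(\int\I_n^{\log}\,\varpi+\I(\varpi)\Bigr)^{-1}\Bigr]_{jj}.
\]
Theorem~\ref{thm:exact}(i) is uniform over $\Theta_0$, and $D_n^{-1}\I(\varpi)D_n^{-1}\to0$. Hence $\liminf D_{n,jj}^2\mathcal R_{n,j}\ge[J_*^{-1}]_{jj}$.

For the upper bound, take any sequence of true parameters in $\Theta_0$. The limit law of Theorem~\ref{thm:exact}(ii) holds for $\widehat\theta_n^{\,\Theta}$. On $\Theta$, each $\log\theta_j$ is a Lipschitz function of $\eta_j$, so Theorem~\ref{thm:main}(iv) makes the squared normalized errors uniformly integrable. Their means therefore converge to $[J_*^{-1}]_{jj}$. The sequence was arbitrary, so the convergence is uniform over $\Theta_0$. \qed

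\subsection{Proofs of the corollaries}
For Corollary~\ref{cor:ci}, the information of $\eta$ at $\eta_0+u$ is the quadratic form
\[
v\mapsto\tfrac12\norm{(I+G)^{-1/2}G'(u)v\,(I+G)^{-1/2}}_\F^2 .
\]
At the MLE, Lemma~\ref{lem:local} shows that this is $\{1+O_\PP(\epsilon_n)\}v^\top\I_nv$, uniformly in $v$. The studentized coordinates of $\widehat\eta_n$ are therefore asymptotically standard normal. The one-dimensional delta method transfers this to $\theta_j$ and $\log\theta_j$. The likelihood ratio statistic equals $|\Delta_n|^2+o_\PP(1)$.

For Corollary~\ref{cor:ex}, suppose there are $k+1$ disjoint closed balls, each containing a number of locations that tends to infinity. Any $k$ points stay a fixed distance away from one of these balls, so $Q_{n,k}\to\infty$. This proves (a) and the first half of (b). A finite support gives $Q_{n,k}=0$ for large $k$. If $x_i=i^{-a}$, take $S=\{0\}$ and $2ak>1$.

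If $x_i=1/\log(i+1)$, consider the blocks $\frac12n^{2^{-j}}\le i\le n^{2^{-j}}$ for $0\le j\le k$. On block $j$, $x_i=2^j/\log n+O_k(\log^{-2}n)$. For large $n$, any $k$ points are at distance at least $1/(4\log n)$ from one whole block. Thus $Q_{n,k}\ge c_kn^{2^{-k}}\log^{-2k}n\to\infty$. \qed

\section{Proofs of the lemmas in Appendix~\ref{app:lem}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:dim}}
The generating function of the Hermite polynomials gives
\begin{equation}\label{eq:herm}
(T^*\phi_\alpha)_i=\sqrt s\,e^{-|x_i|^2/(2l^2)}\,\frac{(-\ii x_i/l)^\alpha}{\sqrt{\alpha!}} .
\end{equation}

\textbf{Part (a).} By the multinomial theorem, $\sum_{|\alpha|=j}\norm{T^*\phi_\alpha}^2\le sn\varrho^{2j}/j!$. Summing over $j>L$ gives the first bound. Up to a remainder whose trace obeys this bound, $K=\sum_\alpha(T^*\phi_\alpha)(T^*\phi_\alpha)^*$ has rank at most $(L+1)^p$. Also $K$ is unchanged by translating the design. This gives the eigenvalue bound. Taking $L=\lceil\log n\rceil$ bounds $\nu_n$.

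\textbf{Part (b).} For $q=\sum q_\alpha x^\alpha$, put $f=\sum q_\alpha(\ii l)^{|\alpha|}\sqrt{\alpha!}\,\phi_\alpha$. Then $\norm f^2\le C^kk!\norm q^2$, and $\norm{T^*f}^2\ge c\sum_iq(x_i)^2$ by \eqref{eq:herm}. Apply the min--max principle to $TT^*$, which has the same nonzero eigenvalues as $K$.

\textbf{Part (c).} Let $|S|\le k$, and let $z_i\in S$ be nearest to $x_i$. Expand $e^{\ii\omega\cdot(x_i-z_i)/l}$ to order $k-1$, with remainder at most $|\omega\cdot(x_i-z_i)/l|^k/k!$. This writes $T=T_1+T_2$, where $T_1$ has rank at most $k^{p+1}$ and $\norm{T_2}_\F^2\le C_k\sum_i|x_i-z_i|^{2k}$. Splitting $\nu_n=\norm V_\F^2$ along the range of $T_1$ and its complement gives $\nu_n\le k^{p+1}+C_kQ_{n,k}$. So $\nu_n\to\infty$ implies dispersion.

Conversely, suppose $\nu_n\le k/2$ along a subsequence. Then $\lambda_{k+1}(K)\le t_0$. By (b), for each coordinate $j$ there is a univariate polynomial $q_j$ of degree at most $k$ with $\norm{q_j}=1$ and $\sum_iq_j(x_{ij})^2\le C_k$. Write $q_j(x)=c_0\prod_a(x-z_a)$. The normalization forces $|c_0|\prod_a\max(1,|z_a|)\ge2^{-k}$. For real $|x|\le r$, we also have $|x-z|/\max(1,|z|)\ge c\min(1,|x-\operatorname{Re}z|)$. Hence $|q_j(x)|\ge c_k\dist(x,S_j)^k$, where $S_j$ consists of $0$ and the real parts of the roots. The set $S=\prod_jS_j$ contains $0$ and has at most $k'=(k+1)^p$ points. Therefore $Q_{n,k'}\le C_k$ along the subsequence. \qed

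\subsection{Proof of Lemma~\ref{lem:comm}}
\textbf{Part (a).} Let $E=\sqrt t\,U^{-1}$. Then $E^*E=I-A$, so $\mathcal J=(V,E):\mathbb C^n\to\mathcal H\oplus\mathbb C^n$ is an isometry. Since $\Lambda_j$ is diagonal and imaginary, the operator $\widetilde a=a_j\oplus\Lambda_j$ satisfies
\[
\widetilde a\mathcal J=\mathcal JB_j,\qquad \widetilde a+\widetilde a^*=\omega_j\oplus0,\qquad \widetilde a\widetilde a^*-\widetilde a^*\widetilde a=I\oplus0 .
\]
Put $\Gamma_j=\widetilde a^*\mathcal J-\mathcal JB_j^*$. Then $\mathcal J^*\Gamma_j=0$. Computing $\mathcal J^*\widetilde a\widetilde a^*\mathcal J$ in two ways gives
\begin{equation}\label{eq:defect}
\Gamma_j^*\Gamma_j=A+B_j^*B_j-B_jB_j^*,\qquad\text{and hence}\qquad\norm{\Gamma_j}_\F^2=\nu .
\end{equation}
Also $(\omega_j\oplus0)\mathcal J=\mathcal J(B_j+B_j^*)+\Gamma_j$. Thus $\Omega_j=B_j+B_j^*$ and $W_j=\Omega_j^2+\Gamma_j^*\Gamma_j$. This proves (a). The argument also applies when $t=0$ and the locations are distinct, in which case $A=I$.

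\textbf{Part (b).} We have $\tr(V^*a_j^2V)=\tr(AB_j^2)=\tr(\Sigma^{-1}K\Lambda_j^2)$. The matrix $\Sigma^{-1}K$ is positive semidefinite with trace $\nu$, so the sum over $j$ has modulus at most $(r/l)^2\nu$. The first inequality now follows from \eqref{eq:omega}.

There are at most $L^p$ indices with $|\alpha|<L$. Hence any finite family in $\mathcal H$ with $\sum_if_if_i^*\preceq I$ satisfies
\begin{equation}\label{eq:pauli}
\sum_i\sum_j\norm{a_jf_i}^2\ge L\Bigl(\sum_i\norm{f_i}^2-L^p\Bigr).
\end{equation}
Applied to the columns of $V$, this gives the lower bound on $\EE$.

For the upper bound, first consider $k$ distinct locations with $t=0$. Let $P_i$ project onto the first $i$ coordinates. Since $B_j$ is upper triangular,
\[
\norm{P_iB_j(I-P_i)}_\F^2=\tr\{P_i(B_jB_j^*-B_j^*B_j)\}\le i .
\]
Summing over $i<k$ counts every strictly upper entry at least once, so $\norm{\Omega_j}_\F^2\le k(k-1)$. By (a), every principal submatrix $R_S$ of $R_l$ therefore satisfies
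\[
-\partial_{\log l}\det R_S\le p|S|(|S|-1)\det R_S .
\]
Both sides vanish if $S$ contains a repeated location. Since $e^\Psi=\sum_S\rho^{|S|}\det R_S$, we obtain $\EE\le p\rho^2e^{-\Psi}\partial_\rho^2e^\Psi=p(\nu^2-\tr A^2)$.

\textbf{Part (c).} Let $f_i=VE^*e_i$. Then $\sum_if_if_i^*=V(I-A)V^*\preceq I$ and $\sum_i\norm{f_i}^2=\sigma:=\nu-\tr A^2$. Let $\Gamma_j'=\Lambda_j^*E-EB_j^*$ be the second component of $\Gamma_j$. Then $a_jVE^*-VE^*\Lambda_j=-V\Gamma_j'^*$, so \eqref{eq:defect} gives
\[
\sum_i\sum_j\norm{(a_j-\ii x_{ij}/l)f_i}^2\le p\nu .
\]
If $x_i$ lies in the grid cube with corner $ly$, then $|x_i/l-y|^2\le p$. Multiplication by $e^{-\ii y\cdot\omega}$ is unitary and turns $a_j-\ii y_j$ into $a_j$. Apply \eqref{eq:pauli} to the vectors $e^{-\ii y\cdot\omega}f_i$ in each occupied cube, and sum over cubes. This yields $L(\sigma-NL^p)\le2p\nu+2p\sigma\le4p\nu$. \qed

\subsection{Proof of Lemma~\ref{lem:test}}
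\textbf{The size of $w$.} Write $\norm\cdot_q$ for Schatten norms. We have
\[
\norm{\Omega_j}_\F^2\le w\norm{\Omega_j}_1\le w\norm V_\F\norm{\omega_jV}_\F=w(\nu\tr W_j)^{1/2},\qquad \nu\le(\nu\tr W_j)^{1/2}.
\]
Adding these gives $\tr W_j\le(w+1)^2\nu$. On the other hand, Lemma~\ref{lem:comm}(b) with $L=\lfloor(\nu/2)^{1/p}\rfloor$ gives $\EE\ge c\nu^{1+1/p}$. Thus $w\ge c\nu^{1/(2p)}$.

\textbf{The size of $m$.} We use M.~Riesz's argument for Matsaev's inequality on triangular operators \citep[Chapter~III]{GK}. The matrix $2(B_j-\Lambda_j)=\Omega_j+\ii\Omega'$, with $\Omega'$ Hermitian, is nilpotent. For even $q$, expand $\tr(\Omega_j+\ii\Omega')^q=0$ and apply H\"older's inequality to get $2\norm{\Omega'}_q^q\le(\norm{\Omega_j}_q+\norm{\Omega'}_q)^q$. Hence $\norm{\Omega'}_q\le2q\norm{\Omega_j}_q$. Also $\norm{\Omega_j}_q^q\le w^{q-2}\EE\le pw^q\nu^2$. Taking $q\in[\log\nu,\log\nu+2]$ gives $\norm{B_j}_\op\le Cw\log\nu$, and so $m\le Cw^2\log^2\nu$.

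\textbf{High frequencies.} Choose $j$ and a sign so that $B=\pm B_j$ has $\lambda_1(B+B^*)=w$. For $0<\tau\le w$, put $M=B-\frac\tau2I$ and $Q=M+M^*$. By Lemma~\ref{lem:comm}(a),
\[
QM+M^*Q=Q^2+B^*B-BB^*\succeq Q^2-I .
\]
Suppose $B+B^*$ has no eigenvalue in $[\tau-1,\tau+1]$. Then $y\mapsto(e^{yM}z)^*Q\,e^{yM}z$ is strictly increasing for every $z\ne0$. It tends to zero as $y\to\infty$, because all eigenvalues of $M$ have real part $-\tau/2$. Hence $Q$ is negative definite, which contradicts $\tau\le w$.

Taking $\tau=w,w-3,w-6,\dots$ shows that $\Omega_j$ has at least $w/8$ eigenvalues of modulus at least $w/2$. Since $W\succeq\Omega_j^2$, the matrix $W$ is at least $w^2/4$ on a subspace of dimension at least $w/8$.

\textbf{Low frequencies.} Choose $s'\le s$ so that $\theta'=(s',l,t)$ has $\nu(\theta')=2k$. Since $l\ge l_-$, we have $N\le C$, and Lemma~\ref{lem:comm}(c) gives $\tr\{A'(I-A')\}\le k/2$ for $k\ge C$. An eigenvalue $\lambda<1/2$ satisfies $\lambda\le2\lambda(1-\lambda)$, so at least $k$ eigenvalues of $A'$ are at least $1/2$. Thus $z^*\Sigma_{\theta'}z\le2s'z^*R_lz$ on the span of the top $k$ eigenvectors of $R_l$. Also $\tr W'\le6pk^2$ by Lemma~\ref{lem:comm}(b). On this span,
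\[
\norm{\,|\omega|Tz}^2=\frac s{s'}\norm{\,|\omega|T'z}^2\le\frac s{s'}\,6pk^2\,z^*\Sigma_{\theta'}z\le12pk^2\,z^*\Sigma z,\qquad z^*Kz\ge\tfrac12z^*\Sigma z .
\]
So there is a $k$-dimensional subspace on which $A$ is at least $1/2$ and $W$ is at most $12pk^2$.

\textbf{Conclusion.} Write $w=w(\theta_2)$. The upper bound on $k$ makes $k/w$ as small as we like. There are three cases.
\begin{itemize}
\item If $|\kappa|\le\beta w^2/8$, the first matrix is at least $\beta w^2/8$ on the high-frequency subspace of $\theta_2$.
\item If $\kappa>\beta w^2/8$, it is at least $\kappa/2$ on the low-frequency subspace of $\theta_2$.
\item If $\kappa<-\beta w^2/8$, the second matrix is at least $|\kappa|/2-48p\beta k^2\ge|\kappa|/4$ on the low-frequency subspace of $\theta_1$.
\end{itemize}
Each of these bounds is at least $(|\kappa|+\beta w^2)/36$. \qed

\subsection{Proof of Lemma~\ref{lem:local}}
Write $G'(0)v=S_v+v_3(I-A)$, where
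\[
S_v=\wh{(v_1+v_2\LL)K}=v_1A+\tfrac12l_0^2v_2(W-pA).
\]
Apply Lemma~\ref{lem:test} to $\pm S_v$, with $\theta_1=\theta_2=\theta_0$ and $k\asymp\nu_n^{1/(2p)}$. Since $W\succeq0$, it gives
\[
\norm{S_v}_\F\ge c\nu_n^{2\delta}(|v_1|+w^2|v_2|)\ge c\nu_n^{2\delta}(|v_1|+m|v_2|)/\log^2\nu_n .
\]
By Lemma~\ref{lem:comm}(b), $\norm{S_v}_1\le C\nu_n^2(|v_1|+|v_2|)\le C\nu_n^2\norm{S_v}_\F$. Also $n-2\nu_n\le\norm{I-A}_\F^2\le n$. The cosine of the Frobenius angle between $S_v$ and $I-A$ is therefore $O(\nu_n^2/\sqrt n)=o(1)$. Hence, uniformly in $v$,
\begin{equation}\label{eq:orth}
2|\I_n^{1/2}v|^2=(1+o(1))\bigl(\norm{S_v}_\F^2+nv_3^2\bigr).
\end{equation}
The first three assertions follow.

The operator norm bounds are immediate from \eqref{eq:heat}. Moreover,
\[
G'(u)v-G'(0)v=\wh{(e^{u_1+u_2\LL}-1)(v_1+v_2\LL)K}+(e^{u_3}-1)v_3(I-A).
\]
By \eqref{eq:heat}, its Frobenius norm is at most $C\norm u_*(\norm{S_v}_\F+\sqrt n|v_3|)$, and \eqref{eq:orth} gives the stated bound. For small $c$, integration along the segment from $u$ to $u'$ shows that $\norm{G(u)-G(u')}_\F$ is comparable to $|\I_n^{1/2}(u-u')|$. The spectra of $I+G(u)$ and $I+G(u')$ lie in $[1/3,3]$, so the same holds for $d$. \qed

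\subsection{Proof of Lemma~\ref{lem:coarse}}
\textbf{Two eigenvalue bounds.} The diagonal entries give $s+t\le Ce^H$. Put $L=\lceil H+\log n\rceil$ and $L_1=(L+1)^p\le Cn^{1/10}$. By Lemma~\ref{lem:dim}(a), at most $L_1$ eigenvalues of $K_{\theta_0}$ exceed $n^{-3}$. The same holds for the submatrix of $K_\theta$ belonging to any one cube of the grid $l\mathbb Z^p$.

Among the $N$ occupied cubes, choose the largest residue class modulo a sufficiently large integer depending on $p$. Take one location from each cube in that class. The off-diagonal row sums of their correlation matrix are at most $1/2$, so by interlacing
\begin{equation}\label{eq:sep}
\lambda_k(\Sigma_\theta)\ge t+s/2\qquad\text{for }k\le\lceil cN\rceil .
\end{equation}

\textbf{There are at most $\sqrt n$ occupied cubes.} Suppose $N>\sqrt n$. By \eqref{eq:sep} and \eqref{eq:eig}, used for $L_1<k\le cN$,
\[
t+s/2\le t_0+CHn^{-1/4}.
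\]
In particular $s+t\le C$. Let $n_*$ be the largest number of locations in one cube. The row sums of $\Sigma_\theta$ are at most $Cn_*$, so $1/H\le\operatorname{Var}_\theta\bar Y\le Cn_*/n$. Thus $n_*\ge cn/H\ge2L_1$.

Apply \eqref{eq:eig} to the two submatrices belonging to that cube. At least $n_*/2$ eigenvalues under $\theta$ are at most $t+n^{-3}$, while all those under $\theta_0$ are at least $t_0$. Hence $t\ge t_0-CH^{3/2}n^{-1/2}$, and so $s\le CHn^{-1/4}$. This contradicts $1/H\le\operatorname{Var}_\theta\bar Y\le s+t/n$, because $H^2\le n^{1/5}$.

\textbf{The nugget.} By the Cauchy--Schwarz inequality, $K_\theta$ is dominated by $N$ times its block diagonal part over the cubes. So at most $NL_1\le n/2$ of its eigenvalues exceed $n^{-2}$. The lower half of the spectrum of $\Sigma_\theta$ therefore lies in $[t,t+n^{-2}]$, and similarly for $\theta_0$. By \eqref{eq:eig}, $|t-t_0|\le CH/\sqrt n$. Then $s\ge1/H-t/n\ge1/(2H)$, so $c/H\le\rho\le Ce^H$. Also
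\begin{equation}\label{eq:rescale}
d(\Sigma_\theta/t,\Sigma_{\theta_0}/t_0)\le H+\sqrt n|\log(t/t_0)|\le CH .
\end{equation}

\textbf{The remaining bounds.} Let $y_k=\log\{1+\rho\lambda_k(R_l)\}$, and let $y_k^0$ be the same quantities at $\theta_0$. By \eqref{eq:rescale} and \eqref{eq:eig}, $|y-y^0|\le CH$. The eigenvalues of $A$ are $1-e^{-y_k}$, so
\[
\bigl|\norm{A(\theta)}_\F-\norm{A(\theta_0)}_\F\bigr|\le CH .
\]
Lemma~\ref{lem:comm}(c) gives $\nu_n/2\le\norm{A(\theta_0)}_\F^2\le\nu_n$. Since $\nu(\theta)\ge\norm{A(\theta)}_\F^2$, the lower bound on $\nu(\theta)$ follows.

By \eqref{eq:sep}, at least $cN$ eigenvalues of $A(\theta)$ exceed $c/H$, so $N\le CH^2\norm{A(\theta)}_\F^2$. Lemma~\ref{lem:comm}(c) with $L=8p$ then gives
\[
\nu(\theta)\le2\norm{A(\theta)}_\F^2+CN\le CH^2(\nu_n+H^2).
\]
Finally, $\Psi=\sum_ky_k$. Put $\bar\nu=\nu(\theta)+\nu_n$. At most $2\bar\nu$ indices have $\max(y_k,y_k^0)\ge1$, and they contribute at most $CH\bar\nu^{1/2}$ to $|\Psi(\theta)-\Psi(\theta_0)|$. The other indices contribute at most $2\bar\nu$, because $y\le2(1-e^{-y})$ on $[0,1]$. \qed

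\subsection{Proof of Lemma~\ref{lem:loc}}
Since $\nu_n=O(\log^pn)$, Lemma~\ref{lem:coarse} applies. Let $\theta^\circ=(\rho t_0,l,t_0)$, which has the same $\nu$ and $\Psi$ as $\theta$. Label $\theta^\circ$ and $\theta_0$ as $\theta_1,\theta_2$ so that $l_1\le l_2$. By Lemma~\ref{lem:coarse} and \eqref{eq:rescale},
\begin{gather*}
d(\theta_1,\theta_2)+|\log(\rho_1/\rho_2)|\le CH,\qquad \nu_n/4\le\nu(\theta_i)\le C\nu_n^{1+2\delta},\\
|\Psi(\theta_1)-\Psi(\theta_2)|\le C\nu_n^{1+2\delta}.
\end{gather*}

\textbf{Distant lengthscales.} Let $L=\lfloor\nu_n^{1/(p+1)}\rfloor$. At every parameter with lengthscale at least $l_0/2$, Lemma~\ref{lem:comm}(b) gives $L\nu-\EE\le2L^{p+1}\le2\nu_n$. The left side is the derivative of $\Psi$ in the direction $(L,1)$ in the coordinates $(\log\rho,\log l)$.

Suppose $l_2\ge2l_1$. Since $l_2\ge l_0$, we may integrate this bound between the lengthscales $l_2/2$ and $l_2$. As $\Psi$ is nonincreasing in $l$,
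\[
\Psi(2^L\rho_1,l_2)\le\Psi(\rho_1,l_2/2)+2\nu_n\le\Psi(\theta_1)+2\nu_n .
\]
On the other hand, convexity in $\log\rho$ gives
\[
\Psi(2^L\rho_1,l_2)\ge\Psi(\theta_2)+\nu(\theta_2)(L\log2-CH).
\]
Together these imply $\nu_n^{1+1/(p+1)}\le C\nu_n^{1+2\delta}$, which is false because $2\delta<1/(p+1)$. So $l_2<2l_1$, and both parameters are regular.

\textbf{Nearby lengthscales.} Put $\kappa=\log(s_1/s_2)+p\log(l_1/l_2)$ and $\beta=\frac12(1-l_1^2/l_2^2)\ge0$. The two parameters have the same nugget. Apply \eqref{eq:spec} in both directions, and use $e^x-1\ge x$ and $l_2^2/l_1^2\le4$. With a subscript to show where we whiten,
\[
\wh{\Sigma_{\theta_1}}_{\theta_2}\succeq I+\kappa A(\theta_2)+\beta W(\theta_2),\qquad
\wh{\Sigma_{\theta_2}}_{\theta_1}\succeq I-\kappa A(\theta_1)-4\beta W(\theta_1).
\]
Let $\varrho=|\kappa|+\beta w(\theta_2)^2$. Lemma~\ref{lem:test} with $k\asymp\nu_n^{4\delta}$ and the min--max principle give
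\[
\sqrt k\log(1+\varrho/36)\le d(\theta_1,\theta_2)\le C\nu_n^\delta .
\]
Hence $\varrho\le C\nu_n^{-\delta}$. The bound on $m$ in Lemma~\ref{lem:test} yields
\[
|\log(s_1/s_2)|+m(\theta_2)\,|l_1^{-2}-l_2^{-2}|\le C\epsilon_n .
\]
By \eqref{eq:heat} at $\theta_2$, it follows that $\norm{\wh{\Sigma_{\theta_1}}_{\theta_2}-I}_\op\le C\epsilon_n$. Since $\norm{UX_jU^{-1}}_\op^2=\sup_zz^*X_j\Sigma X_jz/z^*\Sigma z$, we get $m(\theta_1)\le2m(\theta_2)$. The last display therefore holds with $m(\theta_0)$ in place of $m(\theta_2)$, whichever labeling applies.

Passing from $\theta^\circ$ to $\theta$ changes $\log s$ and $\log t$ by at most $CH/\sqrt n$. Thus $\norm{\eta-\eta_0}_*\le C\epsilon_n$, and Lemma~\ref{lem:local} gives $|\I_n^{1/2}(\eta-\eta_0)|\le Cd(\theta,\theta_0)\le CH$. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}
\textbf{H\"older continuity in the log determinant.} Let $l'<l$, $\Sigma=I+\rho R_l$ and $\Sigma'=I+\rho R_{l'}$, and suppose $\Delta=\Psi(\rho,l')-\Psi(\rho,l)\le1$. For $\zeta\in\R^p$, let $\Sigma_\zeta$ be the conjugate of $\Sigma$ by the unitary matrix $\diag(e^{\ii\zeta\cdot x_i})$. If $\zeta\sim N_p(0,(l'^{-2}-l^{-2})I)$, then $\E\Sigma_\zeta=\Sigma'$. Hence the nonnegative function
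\[
\varphi(\zeta)=\tr(\Sigma'^{-1}\Sigma_\zeta)-n-\log\det(\Sigma'^{-1}\Sigma_\zeta)
\]
has mean $\Delta$. The density of $\zeta/2$ is at most $2^p$ times that of $\zeta$. So there is a point $\zeta$ with $\varphi(\zeta)+\varphi(\zeta/2)\le(1+2^p)\Delta$.

Now $\varphi=\sum_k(e^{y_k}-1-y_k)$, where the $e^{y_k}$ are the eigenvalues of $\Sigma'^{-1}\Sigma_\zeta$. Therefore $\Sigma_\zeta$ and $\Sigma_{\zeta/2}$ are both within $d$-distance $C\sqrt\Delta$ of $\Sigma'$. By congruence invariance, $d(\Sigma,\Sigma_{\zeta/2})=d(\Sigma_{\zeta/2},\Sigma_\zeta)$. The triangle inequality gives $d(\Sigma,\Sigma')\le C\sqrt\Delta$.

Changing $\log\rho$ by $\tau$, with $|\tau|\le1$, changes $\Psi$ by at most $e|\tau|\nu$. It moves $I+\rho R_l$ by no more than this in the metric $d$. Changing first $t$ with $\rho$ fixed, then $\rho$, and then $l$, we obtain
\begin{equation}\label{eq:holder}
d(\theta,\theta')\le\sqrt n\,|\log(t/t')|+C\bigl\{(1+\nu(\theta))|\log(\rho/\rho')|+|\Psi(\theta)-\Psi(\theta')|\bigr\}^{1/2}
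\end{equation}
whenever the expression in braces is at most $c$.

\textbf{Three ranges of $H$.} If $H\le\nu_n^\delta$, Lemmas~\ref{lem:loc} and~\ref{lem:local} reduce the claim to covering a Euclidean ball of radius $CH$ in $\R^3$.

If $\nu_n^\delta<H\le n^{1/(10p)}$, Lemma~\ref{lem:coarse} gives $\nu(\theta)\le CH^C$. It also confines each of $\sqrt n\log t$, $\log\rho$ and $\Psi$ to an interval of length $CH^C$. Partition these intervals and apply \eqref{eq:holder}.

If $H>n^{1/(10p)}$, let $\tau=\epsilon t_0e^{-H}/(8n)$ and replace $(s,t)$ by $(\max(s,\tau),\max(t,\tau))$. Since $\Sigma_\theta\succeq e^{-H}t_0I$, this moves $\theta$ by at most $\epsilon/4$ in the metric $d$. Afterwards $|\log t|+|\log\rho|\le C\{H+\log(n/\epsilon)\}$, $\nu\le n$, and $0\le\Psi\le n\log(1+\rho)$. So \eqref{eq:holder} gives a cover of size $(CnH/\epsilon)^C$, and $n\le H^{10p}$. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}
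Let $0<y\le1$ and $\mathcal G=\{|\bar Y|\ge y\}$. Since $\operatorname{Var}_{\theta_0}\bar Y\ge s_0e^{-2r^2/l_0^2}$, we have $\PP(\mathcal G^c)\le Cy$. Let $\theta'\notin\B_H$. If $d(\theta',\theta_0)>H$, use \eqref{eq:aff}. Otherwise $\operatorname{Var}_{\theta'}\bar Y<1/H$, and the Cauchy--Schwarz inequality gives $\E\{1_{\mathcal G}Z(\theta')^{1/2}\}\le\PP_{\theta'}(\mathcal G)^{1/2}\le e^{-y^2H/4}$. In both cases,
\begin{equation}\label{eq:restricted}
\E\{1_{\mathcal G}Z(\theta')^{1/2}\}\le e^{-cy^2H}.
\end{equation}

By Lemma~\ref{lem:cover}, the shell $\B_{2H}\setminus\B_H$ is a union of $CH^C$ cells of diameter at most $c_0/H$, where $c_0$ is a small constant. Fix a cell and a point $\theta'$ in it, and whiten at $\theta'$. As in \eqref{eq:llr},
\[
\log\{Z(\theta)/Z(\theta')\}\le\tfrac12\chi(S_\theta),\qquad S_\theta=I-\wh{\Sigma_\theta}^{-1},
\]
and the whitened data are standard normal under $\PP_{\theta'}$. On the cell, $\norm{S_\theta-S_{\widetilde\theta}}_\F\le Cd(\theta,\widetilde\theta)$. Let $\Xi$ be the supremum of $|\chi(S_\theta)|$ over the cell. By Lemma~\ref{lem:cover} and \eqref{eq:chain}, its $\psi_1$ norm under $\PP_{\theta'}$ is at most $C(c_0/H)\log(CH^2/c_0)\le1$. That is, $\E_{\theta'}e^\Xi\le2$. The Cauchy--Schwarz inequality and \eqref{eq:restricted} give
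\[
\E\Bigl\{1_{\mathcal G}\sup_{\text{cell}}Z^{3/4}\Bigr\}
\le\bigl[\E\{1_{\mathcal G}Z(\theta')^{1/2}\}\bigr]^{1/2}\bigl[\E_{\theta'}e^{3\Xi/4}\bigr]^{1/2}\le2e^{-cy^2H}.
\]
Sum over the cells and over the dyadic shells, and apply Markov's inequality:
\[
\PP\Bigl\{\sup_{\theta\notin\B_H}Z(\theta)\ge1\Bigr\}\le Cy+C\sum_{j\ge0}(2^jH)^Ce^{-cy^22^jH}.
\]
Taking $y=H^{-1/4}$ proves the first bound.

On a compact box, $\operatorname{Var}_\theta\bar Y\ge c$. So for $H\ge C$, every $\theta'\in\Theta\setminus\B_H$ has $d(\theta',\theta_0)>H$. Then \eqref{eq:restricted} holds with $\mathcal G$ the whole sample space and $y=1$, and the same summation gives the second bound. \qed

\subsection{Proof of Lemma~\ref{lem:limit}}
Let $\Pi$ project onto the polynomials of degree at most $M$. Splitting the sum at $|\alpha|=M+\sqrt M$ and using \eqref{eq:excess} gives $\sum_{|\alpha|>M}\pi_\alpha=O(M^{p-1/2})$. This proves the bound on $\nu_n$. Together with \eqref{eq:excess}, it also gives
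\[
\norm{(1+\NN)^{1/2}(I-\Pi)V}_\F^2=O(M^{p+1/2}),\qquad \norm{(1+\NN)^{1/2}V}_\op^2=O(M).
\]
Fix $v\in\R^2$ and put $g=v_1+v_2(p-|\omega|^2)/M$. The spatial block of $J$ has the quadratic form $\frac12M^{-p}\norm{V^*gV}_\F^2$. Let $g_M=\Pi g\Pi$. Since $\norm{\omega_jf}\le2\norm{(1+\NN)^{1/2}f}$, we have $\norm{g_M}_\op=O(1)$ and
\[
\norm{V^*gV-V^*g_MV}_\F\le\norm{V^*g(I-\Pi)V}_\F+\norm{V^*(I-\Pi)g\Pi V}_\F=O(M^{p/2-1/4}).
\]
Let $P=\Pi VV^*\Pi$, so that $0\preceq P\preceq\Pi$ and $\tr P=\nu_n+o(M^p)$. Then
\[
\tr g_M^2-\norm{V^*g_MV}_\F^2=\tr\{(\Pi-P)g_M^2\}+\tr\{Pg_M(\Pi-P)g_M\}
\]
lies between $0$ and $2\norm{g_M}_\op^2\tr(\Pi-P)$.

By \eqref{eq:omega} and $a_j^2\phi_\alpha=\{\alpha_j(\alpha_j-1)\}^{1/2}\phi_{\alpha-2e_j}$,
\[
\tr g_M^2=\sum_{|\alpha|\le M}\Bigl\{\Bigl(v_1-\frac{2v_2|\alpha|}M\Bigr)^2+\frac{2v_2^2}{M^2}\sum_j\alpha_j(\alpha_j-1)\Bigr\}.
\]
This is a Riemann sum over the simplex $\{y\in[0,\infty)^p:\sum_jy_j\le1\}$, which has volume $1/p!$. Under the uniform law on the simplex, the functions $\sum y_j$, $(\sum y_j)^2$ and $\sum y_j^2$ have means $\frac p{p+1}$, $\frac p{p+2}$ and $\frac{2p}{(p+1)(p+2)}$. Therefore
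\[
\frac{\tr g_M^2}{2M^p}\longrightarrow\frac1{p!}\Bigl\{\frac{v_1^2}2-\frac{2p}{p+1}v_1v_2+\frac{2p}{p+1}v_2^2\Bigr\},
\]
which is the spatial quadratic form of $J_*$.

For the nugget, $J_{33}=\norm{I-A}_\F^2/(2n)\to1/2$. The cross terms vanish, because $|\tr\{(I-A)V^*gV\}|\le C(\nu_n+\tr W)=o(\sqrt n)$. Hence $J\preceq J_*+o(1)I$. If $\nu_n\sim M^p/p!$, then $\tr(\Pi-P)=o(M^p)$ and $J\to J_*$. Conversely, $J\to J_*$ gives $\nu_n\ge\tr A^2\sim M^p/p!$. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}
\textbf{A lower bound for the law.} Let $\mu$ be a compactly supported law that is not concentrated on a pluripolar set. We claim that
\begin{equation}\label{eq:BM}
\int q^2\,d\mu\ge e^{-C_\mu k}\norm q^2\qquad\text{whenever }k\ge1\text{ and }\deg q\le k .
\end{equation}
The argument is a standard one in pluripotential theory. If \eqref{eq:BM} fails, there are polynomials $q_j$ of degree at most $k_j$, with $\norm{q_j}=1$ and $\int q_j^2\,d\mu\le\exp(-2^{j+2}k_j)$. The functions $u_j=k_j^{-1}\log|q_j|$ are plurisubharmonic and bounded above by $C+\log^+|z|$.

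The inequality of \citet{Mahler} bounds the sum of the absolute coefficients of $q_j$ by $2^{pk_j}$ times the geometric mean of $|q_j|$ on the unit torus. So $u_j$ has mean at least $-p\log2$ there. Hence $u=\sum_j2^{-j}u_j$ is plurisubharmonic and not identically $-\infty$. But Markov's inequality gives $\mu(u_j>-2^j)\le\exp(-2^{j+1})$. By the Borel--Cantelli lemma, $u=-\infty$ holds $\mu$-almost everywhere, a contradiction.

\textbf{The two cases.} Take $k=\lfloor b_n\rfloor$, so that $e^{Ck}=n^{o(1)}$ for every fixed $C$.

In case (b), there are $n^{o(1)}$ monomials of degree at most $2k$, each bounded by $n^{o(1)}$ on the support. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely the empirical and true moment matrices eventually differ by at most $n^{-1/4}$ in operator norm. The claim follows from \eqref{eq:BM}.

In case (a), apply \eqref{eq:BM} to the uniform law on $Q$. Every $q$ with $\deg q\le k$ and $\norm q=1$ then has $\max_Q|q|\ge n^{-o(1)}$, while its gradient is at most $n^{o(1)}$ on bounded sets. So $|q|\ge n^{-o(1)}$ on a ball of radius $n^{-o(1)}$ centered in $Q$, uniformly in $q$. Since $h_n(Q)\le n^{-1/p+o(1)}$, a comparison of volumes shows that this ball contains at least $n^{1-o(1)}$ locations. \qed

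\end{document}
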